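# The three-term formula for weighted $L^2$ Hessian estimates under arbitrary initial laws and VMO coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long and Zhao computed the optimal short-time constant in the parabolic $L^2$ Hessian estimate weighted by $t^\alpha$ and the marginals of a diffusion. It is the maximum of an initial, a flat and a phase contribution. Their theorem requires a doubling and a coercivity condition on the initial law, a spatially Lipschitz covariance, and uniformly continuous coefficients in the equation. We prove the formula for every initial probability law, with all three matrix fields of vanishing mean oscillation in space and time, and for every $\alpha>-1$. We also prove that the constant is finite if and only if the phase contribution is finite. In particular, finiteness does not depend on $\alpha$.

**Keywords:** weighted Sobolev estimates; diffusion marginals; VMO coefficients; positive caloric functions.

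## 1. Introduction

### 1.1. Problem and motivation

Fix $T>0$ and put $I=(0,T)$, $\Omega=I\times\mathbb R^d$. Let $X$ solve
$$
dX_t=b(t,X_t)\,dt+a(t,X_t)^{1/2}\,d\mathsf B_t,\qquad \operatorname{Law}(X_0)=\mu_0, \tag{1.1}
$$
where $\mathsf B$ is a Brownian motion. Write $\mu_t=\operatorname{Law}(X_t)$, and let $\rho$ be the density of $\mu_t(dx)\,dt$. For matrix fields $A,q$, set
$$
P_Au=-u_t-A:D^2u,\qquad \mathcal H_qu=q^{1/2}D^2u\,q^{1/2},\qquad
\|f\|_{\alpha,J}^2=\int_J\int_{\mathbb R^d}t^\alpha|f|^2\rho .
$$
Consider the best constant in $\|\mathcal H_qu\|_{\alpha,J}\le C\|P_Au\|_{\alpha,J}$, over intervals $J$ of length at most $h$ and functions $u$ with zero terminal value. Its limit $G_\alpha$ as $h\downarrow0$ is the *limiting gain*. It governs linear well-posedness and the size of admissible nonlinear Hessian perturbations [LZ, Theorem 3.6 and Proposition 5.1].

The main theorem of Long and Zhao [LZ, Theorem 2.15] is the identity
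$$
G_\alpha=\max\{G_\alpha^{\rm init},G^{\rm flat},G^{\rm phase}\}. \tag{1.2}
$$
They assume that $\alpha\ge0$, that $A,q$ are uniformly continuous, and that $a$ is Lipschitz in $x$ with a square-root Dini modulus in $t$. They also require $\mu_0=e^{-V}\nu$, with $\nu$ doubling, $|DV|\le C\langle x\rangle$, and
$$
\int\langle x\rangle^2f^2\,d\mu_0\le C\int(|Df|^2+f^2)\,d\mu_0 .
$$
This excludes the Cauchy and Laplace laws, and even the discrete Gaussian. In [LZ, Section 8] they ask whether uniform continuity of $A$ can be replaced by vanishing mean oscillation (VMO).

### 1.2. Optimal estimates

Theorem 2.7 proves (1.2) with **no assumption on $\mu_0$**, for **$a,A,q$ in parabolic VMO**, and for **all $\alpha>-1$**. The contributions are defined through blow-ups of $\rho$ and the coefficients. Under the hypotheses of [LZ], each contribution equals the one defined there (Proposition 4.6).

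Theorem 2.8 shows that
$$
G_\alpha<\infty\iff G^{\rm phase}<\infty .
$$
This is new also under the hypotheses of [LZ], where finiteness of the initial contribution is a separate condition even in the radial case [LZ, Example 4.15].

Section 4 gives further consequences. The matching value $2$ persists for VMO covariances. For a Brownian reference process with any initial law, the phase contribution is determined by a pointwise inequality for $D^2\rho$.

A general law provides no explicit localization scale. We use instead the largest scale on which $\rho$ is a Muckenhoupt weight with a fixed constant. Cutoff errors at this scale are controlled by a Hardy inequality in time, which we need only for positive solutions of the heat equation. Commutator estimates control concentration below this scale.

### 1.3. Related literature

The gain, the three types of model and their constant-coefficient analysis are due to Long and Zhao. We follow their scheme of recovery, localization on time windows, and extension to time zero. Lemmas 2.5 and 4.1 and the translation in Lemma 2.6 adapt computations from [LZ, Appendix B]. For arbitrary initial laws and their regular coefficients, [LZ] already contains upper bounds and the matching constants.

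The commutator approach to VMO coefficients goes back to Chiarenza, Frasca and Longo [CFL] and, for parabolic equations, Bramanti and Cerutti [BC]. Krylov [K2] allows measurable time dependence. Escauriaza [E] and Dong, Escauriaza and Kim [DEK, Lemma 5.8] proved that logarithms of positive adjoint solutions lie in VMO. Lemma 5.2 is a variant for blow-up sequences.

We also use the conjugation argument of Coifman, Rochberg and Weiss [CRW]; see [PV] for the related continuity of weighted norms. Lemma 3.2 is in the spirit of concentration-compactness [L].

Sections 2 and 3 state and prove the formula, and Section 4 treats finiteness and consequences. The density estimates are proved in Section 5, independently of Sections 3 and 4. Section 6 discusses the hypotheses. The appendices contain the commutator argument and the model computations.

## 2. Local models and optimal constants

Matrices carry the Frobenius norm, and $\gamma_C$ is the centered Gaussian density with covariance $C$.

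### 2.1. Coefficients and gains

We use the metric $\max\{|t-t'|^{1/2},|x-x'|_\infty\}$ and call its open balls $Q_r(z)$ *boxes*. Write $(g)_Q$ for the mean of $g$ on $Q$, and set
$$
\rho(Q)=\int_Q\rho,\qquad \operatorname{mo}(g,Q)=(|g-(g)_Q|)_Q,\qquad [g]_D=\sup_{Q\subset D}\operatorname{mo}(g,Q),\qquad [g]=[g]_{\mathbb R^{1+d}} .
$$
We say that $g_j\to0$ in $\mathrm{bmo}_{\rm loc}(D)$ if $\|g_j\|_{L^1(D')}+[g_j]_{D'}\to0$ for every open $D'\Subset D$. In that case
$$
[\eta g_j]\to0\quad(\eta\in C_c^\infty(D)),\qquad e^{cg_j}\to1\ \text{in }L^p_{\rm loc}(D)\quad(c\in\mathbb R,\ p<\infty). \tag{2.1}
$$
The first statement holds because means over boxes of radius $r$ grow at most like $|\log r|$. The second follows from the John–Nirenberg inequality.

**Assumption 2.1.** The fields $a,A,q$ are Borel and symmetric on $\Omega$, with eigenvalues in $[\Lambda^{-1},\Lambda]$. For each $g\in\{a,A,q\}$,
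$$
\lim_{r_0\downarrow0}\ \sup\{\operatorname{mo}(g,Q_r(z)):Q_r(z)\subset\Omega,\ r\le r_0\}=0 .
$$
The drift $b$ is bounded and Borel.

Throughout, Assumption 2.1 holds, $\mu_0$ is any probability law, $X$ is a weak solution of (1.1), and $\alpha>-1$. The process $X$ and the density $\rho$ exist by [K1, Chapter 2]. We do not assume that $\rho$ is continuous or locally bounded.

A *test function* on $J=(T_1,T_2)$ is the restriction to $J\times\mathbb R^d$ of an element of $C_c^\infty((-\infty,T_2)\times\mathbb R^d)$. For a weight $w$, let $G(J;w,A,q)\in[0,\infty]$ be the least constant such that all test functions satisfy
$$
\|\mathcal H_qu\|_{L^2(J\times\mathbb R^d,w)}\le G(J;w,A,q)\,\|P_Au\|_{L^2(J\times\mathbb R^d,w)} .
$$
Define
$$
G_\alpha=\lim_{h\downarrow0}\ \sup\{G((T_1,T_2);t^\alpha\rho,A,q):0<T_1<T_2\le T,\ T_2-T_1\le h\}.
$$
In the setting of [LZ] this is their $G_\alpha(I)$, by [LZ, Lemma 2.2] and monotone convergence at the left endpoint.

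We often use the *mixture principle* [LZ, Lemma 2.3]. By Tonelli's theorem, a gain bound shared by a family of weights passes to their positive mixtures. In particular, a bound valid on all $(s,T_2)\subset J$ survives multiplication of the weight by a nonnegative nondecreasing function of time.

### 2.2. Rescaling and realized models

For $z_j=(t_j,x_j)$ and $r_j>0$, write $g^j(s,y)=g(t_j+r_j^2s,x_j+r_jy)$.

**Definition 2.2.** A *model* on an open interval $U$ is a tuple $(W,a_*,A_*,q_*)$, where the matrices are constant and $W>0$ solves
$$
\partial_sW=\tfrac12a_*:D^2W\qquad\text{on }U\times\mathbb R^d. \tag{2.2}
$$
It is *realized* by $(z_j,r_j)$ if $r_j\to0$, each compact $U'\subset U$ satisfies $t_j+r_j^2U'\subset I$ for large $j$, and there are $c_j>0$ with
$$
c_j\rho^j\to W,\qquad (a^j,A^j,q^j)\to(a_*,A_*,q_*)\qquad\text{in }L^1_{\rm loc}(U\times\mathbb R^d).
$$

The class of realized models is invariant under translations, parabolic dilations and multiplication of $W$ by positive constants. By a diagonal argument, it is closed under locally uniform limits. We call these facts the *closure property*.

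We use Widder's two representations of nonnegative solutions of (2.2). If $U=(s_-,s_+)$ with $s_-$ finite, then
$$
W(s)=\gamma_{(s-s_-)a_*}*\theta \tag{2.3}
$$
for a nonnegative measure $\theta$ [D, Chapter 1.XVI]. Consequently, a nonnegative solution on a slab is either positive or identically zero. If $s_-=-\infty$, then
$$
W=\int e_\zeta\,\lambda(d\zeta),\qquad e_\zeta(s,y)=\exp\bigl(2(s\,\zeta^{\mathsf T}a_*\zeta-\zeta\cdot y)\bigr), \tag{2.4}
$$
for a nonnegative measure $\lambda$ on $\mathbb R^d$ [W, LiZ].

The next proposition is proved in Section 5.

**Proposition 2.3.**

1. If $(z_j,r_j)$ realizes a model on $U$, then $\log(c_j\rho^j/W)\to0$ in $\mathrm{bmo}_{\rm loc}(U\times\mathbb R^d)$.
2. Suppose $r_j\to0$, $Q_{r_j}(z_j)\subset\Omega$ and $\rho(Q_{r_j}(z_j))\le C\rho(Q_{r_j/2}(z_j))$. Then a subsequence realizes a model on $(-M,1)$, where $M=\lim t_j/r_j^2\in[1,\infty]$.
3. For every $z\in\Omega$ there is a sequence as in (2) with $z_j=z$.

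### 2.3. The localization scale

Given a terminal time $T_2\le T$, define
$$
\ell(z)=\sup\bigl\{r:\ Q_r(z)\subset(0,T_2)\times\mathbb R^d,\ \ (\rho)_Q(\rho^{-1})_Q\le3\text{ for all boxes }Q\subset Q_r(z)\bigr\}.
$$
For a model on $U$, define
$$
\ell_W(z)=\sup\bigl\{r:\ Q_r(z)\subset U\times\mathbb R^d,\ \ \sup\nolimits_{Q_r(z)}W\le2\inf\nolimits_{Q_r(z)}W\bigr\}>0 .
$$
By the triangle inequality, both functions are $1$-Lipschitz when finite.

Suppose $(z_j,r_j)$ realizes $W$ on $U$, and that each compact subset of $U$ eventually corresponds to times below $T_2$. Here $T_2$ may depend on $j$. Then
$$
\liminf_{j\to\infty}\ \ell^j/r_j\ge\ell_W\qquad\text{pointwise on }U\times\mathbb R^d. \tag{2.5}
$$
Indeed, let $r<\ell_W(z)$ and $g_j=\log(c_j\rho^j/W)$. For $Q\subset Q_r(z)$ we have $(\rho^j)_Q(1/\rho^j)_Q\le2(e^{g_j})_Q(e^{-g_j})_Q$. By Proposition 2.3(1) and John–Nirenberg, the right side tends to $2$ uniformly in $Q$.

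Together with Proposition 2.3(2) and (3), this shows that $\ell>0$ on $(0,T_2)\times\mathbb R^d$. In particular, $\rho>0$ a.e.

The following inequality, proved in Appendix B, holds for every positive caloric weight.

**Lemma 2.4.** Let $W>0$ solve (2.2) on a bounded interval $U=(s_-,s_+)$. Let $0<\vartheta<1$, and let $s_0\in U$ satisfy $s_0-s_-\ge\vartheta(s_+-s_-)$. Every test function $v$ on $(s_0,s_+)$ satisfies
$$
\int_{s_0}^{s_+}\!\!\int\bigl(\ell_W^{-4}v^2+\ell_W^{-2}|Dv|^2\bigr)W\le C(d,\Lambda,\vartheta)\int_{s_0}^{s_+}\!\!\int\bigl(v_s^2+|D^2v|^2\bigr)W .
$$

### 2.4. The three contributions and the main theorems

An *initial model* is a model on $(0,1)$ realized with $t_j=0$. A *phase* is a tuple $(\zeta,a_*,A_*,q_*)$ with $\zeta\ne0$ such that $(e_\zeta,a_*,A_*,q_*)$ is realized on $\mathbb R$. Define
$$
\begin{aligned}
G_\alpha^{\rm init}&=\sup_{\text{initial models}}\ \ \sup_{0<s_1<s_2\le1}G((s_1,s_2);s^\alpha W,A_*,q_*),\\
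G^{\rm flat}&=\operatorname*{ess\,sup}_\Omega\ \lambda_{\max}(A^{-1/2}qA^{-1/2}),\\
G^{\rm phase}&=\sup_{\text{phases}}\ \frac{\zeta^{\mathsf T}q_*\zeta}{\zeta^{\mathsf T}(a_*-A_*)\zeta}.
\end{aligned}
$$
A quotient with nonpositive denominator is $+\infty$, and an empty supremum is $0$. Note that $0<G^{\rm flat}\le\Lambda^2$, and that every realized model has $q_*\preceq G^{\rm flat}A_*$.

The next lemma is contained in [LZ, Proposition 2.13 and Corollary 2.14]. Its proof is recalled in Appendix B.

**Lemma 2.5.** Let $a_*,A_*,q_*\succ0$ and $\zeta\in\mathbb R^d$.

1. If $q_*\preceq KA_*$ and $\zeta^{\mathsf T}q_*\zeta\le K\zeta^{\mathsf T}(a_*-A_*)\zeta$, then $G(J;e_\zeta,A_*,q_*)\le K$ for every bounded $J$.
2. If $\zeta\neq0$, then $\sup_JG(J;e_\zeta,A_*,q_*)\ge\zeta^{\mathsf T}q_*\zeta/\zeta^{\mathsf T}(a_*-A_*)\zeta$.

**Lemma 2.6.** Suppose a model is realized on $(-\infty,s_+)$, with representation (2.4). Then every nonzero $\zeta_0\in\operatorname{supp}\lambda$ gives a phase $(\zeta_0,a_*,A_*,q_*)$. Moreover, every bounded $J\subset(-\infty,s_+)$ satisfies
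$$
G(J;W,A_*,q_*)\le\max\{G^{\rm flat},G^{\rm phase}\}.
$$

*Proof.* Write $|\zeta|_*^2=\zeta^{\mathsf T}a_*\zeta$. For large $R$, the translate $W(s-R,y-2Ra_*\zeta_0)$ is a multiple of $\int e_\zeta\,d\lambda_R$, where $\lambda_R$ is the probability measure proportional to $e^{-2R|\zeta-\zeta_0|_*^2}\lambda$.

On a compact set of $(s,y)$ we have $e_\zeta\le Ce^{C|\zeta-\zeta_0|_*^2}$. For $\delta>0$ and large $R$,
$$
\int_{|\zeta-\zeta_0|_*>\delta}e^{C|\zeta-\zeta_0|_*^2}\,d\lambda_R\le\frac{C_\delta e^{-2R\delta^2}}{e^{-R\delta^2/2}\,\lambda(|\zeta-\zeta_0|_*<\delta/2)}\longrightarrow0 .
$$
Thus the normalized translates converge locally uniformly to $e_{\zeta_0}$, and the closure property gives the first assertion. The second follows from Lemma 2.5(1) and the mixture principle. ∎

**Theorem 2.7 (Three-term formula).** Under Assumption 2.1, for every initial probability law and every $\alpha>-1$,
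$$
G_\alpha=\max\{G_\alpha^{\rm init},G^{\rm flat},G^{\rm phase}\}\qquad\text{in }[0,\infty].
$$

**Theorem 2.8 (Finiteness criterion).** Under the same hypotheses, $G_\alpha<\infty$ if and only if $G^{\rm phase}<\infty$.

For the coefficients of [LZ] and $\alpha\ge0$, finiteness of $G_\alpha$ is equivalent to well-posedness of the terminal problem in the weighted Sobolev space [LZ, Theorem 3.6]. Theorem 2.8 therefore characterizes that well-posedness for every initial law.

## 3. Model comparison

Write $K_*=\max\{G_\alpha^{\rm init},G^{\rm flat},G^{\rm phase}\}$.

### 3.1. Recovery of model gains

**Lemma 3.1.** $G_\alpha\ge K_*$.

*Proof.* Almost every $z\in\Omega$ is a Lebesgue point of $\rho,a,A,q$ with respect to boxes, and has $\rho(z)>0$. At such a point, $(1,a(z),A(z),q(z))$ is realized on $\mathbb R$. By Plancherel's theorem, the supremum of its gains over bounded intervals is $\lambda_{\max}(A^{-1/2}qA^{-1/2})(z)$.

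Take one of these models, a phase, or an initial model. Fix a test function for it and transplant the function along a realizing sequence. The physical intervals have length tending to zero. The normalized time factor equals $s^\alpha$ for an initial model and tends to $1$ otherwise, since then $t_j/r_j^2\to\infty$.

The weights converge in $L^1_{\rm loc}$, and the coefficients converge boundedly in measure. Hence both normalized norms converge to the model norms. Take suprema and use Lemma 2.5(2). ∎

### 3.2. Upper bounds on time windows

The next lemma says that concentration at finer scales costs at most the flat gain. It is proved in Appendix A.

**Lemma 3.2.** Let $(z_j,r_j)$ realize a model on $U$, and let $s_0\in U$ and $K>G^{\rm flat}$. Let $w$ be smooth and positive, with $\log(w_j/w)\to0$ in $\mathrm{bmo}_{\rm loc}(U\times\mathbb R^d)$. Denote by $\|\cdot\|_j$ and $\|\cdot\|_*$ the $L^2$ norms on $\{s>s_0\}$ with weights $w_j$ and $w$. Set
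$$
\mathcal Q_j(v)=K^2\|P_{A^j}v\|_j^2-\|\mathcal H_{q^j}v\|_j^2,\qquad
\mathcal Q_*(v)=K^2\|P_{A_*}v\|_*^2-\|\mathcal H_{q_*}v\|_*^2 .
$$
Suppose $v_j$ are smooth and supported in a fixed compact subset of $U\times\mathbb R^d$, with $\|v_j\|_j^2+\|Dv_j\|_j^2=1$ and $\sup_j\mathcal Q_j(v_j)<\infty$. Then there is $v\in W_2^{1,2}(\{s>s_0\})$ such that, along a subsequence,
$$
\sqrt{w_j}\,(v_j,Dv_j)\to\sqrt w\,(v,Dv)\ \text{ in }L^2(\{s>s_0\}),\qquad \mathcal Q_*(v)\le\liminf_j\mathcal Q_j(v_j).
$$

**Proposition 3.3.** Let $K_*<K<\infty$ and $0<\vartheta<1$. There is $h>0$ such that $G(J;t^\alpha\rho,A,q)\le K$ whenever $J=(T_1,T_2)\subset I$, $|J|\le h$ and $T_1\ge\vartheta T_2$.

*Proof.* Write $\|\cdot\|=\|\cdot\|_{\alpha,J}$. Use the scale $\ell$ associated with $T_2$, and put
$$
\mathcal L(u)^2=\|\ell^{-2}u\|^2+\|\ell^{-1}Du\|^2 .
$$
We may take test functions in $C_c^\infty((0,T_2)\times\mathbb R^d)$. Fix $K_1\in(K_*,K)$.

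*The local estimate.* We claim that there is $\delta>0$ with the following property. For every $\Theta\ge1$ there is $h>0$ such that, on the intervals in the statement,
$$
\|\mathcal H_qu\|^2+\delta\mathcal L(u)^2\le K_1^2\|P_Au\|^2 \tag{3.1}
$$
whenever, for some $r>0$, the support of $u$ has diameter at most $\Theta r$ and lies in $\{\ell>r\}$. It is essential that $\delta$ does not depend on $\Theta$. We specify $\delta$ below.

Suppose the claim fails for some $\Theta$, along $u_j$, $r_j$ and $J_j=(T_1^j,T_2^j)$ with $|J_j|\to0$. Choose $z_j=(t_j,x_j)\in\operatorname{supp}u_j$ with maximal time. Then $t_j>T_1^j$ and $r_j^2<T_2^j-t_j$, so $r_j\to0$.

Since $\ell(z_j)>r_j$, the Cauchy–Schwarz inequality gives $\rho(Q_{r_j}(z_j))\le3\cdot4^{d+2}\rho(Q_{r_j/2}(z_j))$. By Proposition 2.3(2), a subsequence realizes a model on $U=(-M,1)$, with $M_j=t_j/r_j^2\to M$.

On $\operatorname{supp}u_j$ we have $t\ge\ell^2>r_j^2$. The rescaled supports are therefore bounded and lie in $\{1-M_j\le s\le0\}$. For large $j$ they lie in a fixed compact subset of $U\times\mathbb R^d$.

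Put $s_j=\max\{(T_1^j-t_j)/r_j^2,-\Theta^2\}$, and extract a limit $s_j\to s_0\le0$. The window condition gives $s_j+M_j\ge\vartheta(M_j+1)$. Shifting $t_j$ by $o(r_j^2)$ does not affect the realization, so we may assume that the rescaled norms are taken over $\{s>s_0\}$. The normalized weights and their limit are
$$
w_j=(1+s/M_j)^\alpha c_j\rho^j,\qquad w=(1+s/M)^\alpha W .
$$
By Proposition 2.3(1), we are in the setting of Lemma 3.2. We use its notation, with constant $K_1$.

Every test function $v$ on $(s_0,1)$ satisfies $\|\mathcal H_{q_*}v\|_*\le K_*\|P_{A_*}v\|_*$. If $M=\infty$, this is Lemma 2.6. If $M<\infty$, recentering at time zero with scale $r_j\sqrt{M+1}$ gives an initial model, and the bound follows from the definition of $G_\alpha^{\rm init}$.

If $M=\infty$, now replace $U$ by $(-M',1)$, where $M'<\infty$ is so large that the supports stay compactly inside and $s_0+M'\ge\vartheta(M'+1)$. In both cases Lemma 2.4 applies, and $w/W$ varies by at most a factor $\vartheta^{-|\alpha|}$ on $(s_0,1)$. Hence
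$$
\mathcal L_*(v)^2:=\|\ell_W^{-2}v\|_*^2+\|\ell_W^{-1}Dv\|_*^2\le C_1\|P_{A_*}v\|_*^2,
$$
with $C_1=C_1(d,\Lambda,\alpha,\vartheta,K_*)$. Take $\delta=(K_1^2-K_*^2)/(2C_1)$. Then
$$
\mathcal Q_*(v)\ge2\delta\mathcal L_*(v)^2 . \tag{3.2}
$$
By density, (3.2) holds for $v\in W_2^{1,2}(\{s>s_0\})$ with compact support in $[s_0,1)\times\mathbb R^d$.

Let $v_j$ be the rescaling of $u_j$, normalized by $\|v_j\|_j^2+\|Dv_j\|_j^2=1$. Put $\hat\ell_j=\ell^j/r_j$, which exceeds $1$ on $\operatorname{supp}v_j$. The failure of (3.1) reads
$$
\mathcal Q_j(v_j)<\delta\bigl(\|\hat\ell_j^{-2}v_j\|_j^2+\|\hat\ell_j^{-1}Dv_j\|_j^2\bigr)\le\delta .
$$
Lemma 3.2 gives a limit $v\ne0$. Strong convergence, (2.5) and the reverse Fatou lemma yield $\mathcal Q_*(v)\le\delta\mathcal L_*(v)^2$. Since $0<\mathcal L_*(v)<\infty$, this contradicts (3.2) and proves the claim.

*The partition.* Whitney regularization of the positive $1$-Lipschitz function $\ell$ gives a smooth $\tilde\ell\asymp\ell$ with
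$$
|D\tilde\ell|\le C,\qquad |D^2\tilde\ell|+|\partial_t\tilde\ell|\le C/\ell,
$$
where the constants depend only on $d$. Fix $\psi\in C_c^\infty(-1,1)$ with $\sum_{k\in\mathbb Z}\psi(\cdot-k)^2=1$. For $L\ge1$, put $R_k=Le^{(k+1)L}$ and
$$
\chi_{k,m}(t,x)=\psi\Bigl(\frac{\log\tilde\ell}{L}-k\Bigr)\,\psi\Bigl(\frac t{R_k^2}-m_0\Bigr)\prod_{i=1}^d\psi\Bigl(\frac{x_i}{R_k}-m_i\Bigr),\qquad (k,m)\in\mathbb Z\times\mathbb Z^{1+d}.
$$
This family is locally finite, has bounded overlap, and satisfies $\sum\chi^2=1$. On $\operatorname{supp}\chi_{k,m}$ we have $e^{(k-1)L}\le\tilde\ell\le R_k/L$. Therefore
$$
\sum|D\chi|^2\le CL^{-2}\ell^{-2},\qquad \sum\bigl(|D^2\chi|^2+|\partial_t\chi|^2\bigr)\le CL^{-2}\ell^{-4}.
$$
Moreover, for every test function $u$, (3.1) applies to each $\chi u$ with $\Theta=CLe^{2L}$.

For $\mathcal T\in\{\mathcal H_q,P_A\}$, the product rule gives $\sum\|\mathcal T(\chi u)-\chi\mathcal Tu\|^2\le CL^{-2}\mathcal L(u)^2$. Since $\sum\chi D\chi=0$, we also have $\sum\mathcal L(\chi u)^2\ge\mathcal L(u)^2$. Summing (3.1) and using the triangle inequality, we obtain
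$$
\bigl(\|\mathcal H_qu\|^2+\delta\mathcal L(u)^2\bigr)^{1/2}\le K_1\|P_Au\|+C(1+K_1)L^{-1}\mathcal L(u).
$$
Choose $L$ with $C(1+K_1)L^{-1}\delta^{-1/2}\le1-K_1/K$, and then choose $h$ for the resulting $\Theta$. Since $\mathcal L(u)<\infty$, the last term can be absorbed. ∎

### 3.3. Extension to time zero

A time cutoff produces the term $u/t$, which is not controlled when $\alpha\le1$. In [LZ, Lemma 3.4] it is avoided by means of a smoothing estimate for Lipschitz $a$. Here we correct the cutoff by a forward average of $u$.

Let $\mathcal M_\sigma F(t,x)$ be the mean of $F$ over $(t+\sigma,t+2\sigma)\times\{|y-x|_\infty<\sqrt\sigma\}$. The next lemma is proved in Section 5.

**Lemma 3.4.** There are $\sigma_0,C>0$ such that, for $0<\sigma\le\sigma_0$, $t+3\sigma\le T$, $\max\{t-\sigma,0\}\le t'\le t$ and Borel $F\ge0$,
$$
\|\mathcal M_\sigma F(t,\cdot)\|_{L^2(\mu_{t'})}^2\le\frac C\sigma\int_{t+\sigma}^{t+2\sigma}\|F(s)\|_{L^2(\mu_s)}^2\,ds .
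$$

*Proof of Theorem 2.7.* By Lemma 3.1, it suffices to show that $G_\alpha\le K'$ whenever $K_*<K<K'<\infty$.

Let $J=(T_1,T_2)$ with $0<T_1<T_2\le\min\{\sigma_0,T/4\}$. Let $u$ be a test function on $J$, extended by zero after $T_2$. Put
$$
F=|u_t|+|D^2u|,\qquad g(t)^2=\frac1t\int_t^{3t}\|F(s)\|_{L^2(\mu_s)}^2\,ds .
$$
Fubini's theorem gives $\int_Jt^\alpha g^2\le C\|F\|_{\alpha,J}^2$.

*A forward average.* Choose a smooth probability density $\varphi$, compactly supported in $(1,2)\times(-1,1)^d$ and even in each $y_i$. Define
$$
u^\sigma(t,x)=\iint\varphi(s,y)\,u(t+\sigma s,x+\sqrt\sigma y)\,ds\,dy,\qquad \bar u(t,x)=u^t(t,x).
$$
By evenness, $y_i\varphi$ is the $y_i$-derivative of a smooth function with compact support in the same set. Integration by parts therefore gives $|\partial_\sigma u^\sigma|\le C\mathcal M_\sigma F$. Also $|D^2\bar u(t,\cdot)|\le C\mathcal M_tF(t,\cdot)$.

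By Cauchy–Schwarz and Lemma 3.4,
$$
\|(u-\bar u)(t)\|_{L^2(\mu_t)}^2\le Ct\int_0^t\frac{d\sigma}\sigma\int_{t+\sigma}^{t+2\sigma}\|F(s)\|_{L^2(\mu_s)}^2\,ds\le Ct^2g(t)^2 . \tag{3.3}
$$
Lemma 3.4 with $\sigma=s$ also gives
$$
\|D^2\bar u(s)\|_{L^2(\mu_t)}\le Cg(s)\qquad(T_1<t\le s<T_2). \tag{3.4}
$$

*Corrected cutoffs.* Let $L\ge1$, and set $\chi_k(t)=\psi(L^{-1}\log t-k)$ and $J_k=J\cap(e^{(k-1)L},e^{(k+1)L})$. When $J_k\neq\varnothing$,
$$
u_k(t)=\chi_k(t)u(t)+\int_t^{T_2}\chi_k'(s)\bar u(s)\,ds
$$
is a test function on $J_k$. It satisfies
$$
\partial_tu_k-\chi_ku_t=\chi_k'(u-\bar u),\qquad D^2u_k-\chi_kD^2u=\int_t^{T_2}\chi_k'(s)D^2\bar u(s)\,ds .
$$
We have $\sum_k|\chi_k'(t)|^2\le C(Lt)^{-2}$. By (3.3), (3.4) and Minkowski's inequality, the $\ell^2(L^2(\mu_t))$ norm of these errors is at most
$$
\frac CL\Bigl(g(t)+\int_t^{T_2}g(s)\,\frac{ds}s\Bigr).
$$
Since $\alpha>-1$, Hardy's inequality bounds the $L^2(J,t^\alpha dt)$ norm of this expression by $CL^{-1}\|F\|_{\alpha,J}$.

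Take $h\le\min\{\sigma_0,T/4\}$ from Proposition 3.3 with $\vartheta=e^{-2L}$. If $T_2\le h$, that proposition applies to every $u_k$. Summing in $k$ gives
$$
\|\mathcal H_qu\|_{\alpha,J}\le K\|P_Au\|_{\alpha,J}+\frac{C(1+K)}L\bigl(\|\mathcal H_qu\|_{\alpha,J}+\|P_Au\|_{\alpha,J}\bigr),
$$
with $C$ independent of $L$. For large $L$, the gain on $J$ is at most $K'$.

Finally, an interval with $|J|\le h/2$ and $T_2>h$ has $T_1\ge T_2/2\ge\vartheta T_2$, so Proposition 3.3 applies to it directly. Thus $G_\alpha\le K'$. ∎

## 4. Finiteness and formulas for limiting constants

### 4.1. The finiteness criterion

We need the point-source bound of [LZ, Proposition 4.4] for negative time exponents as well. Its proof is in Appendix B.

**Lemma 4.1.** For $\beta>-1$ and $0<\kappa<1$, the gains $G(J;\tau^\beta\gamma_{\tau I_d},\kappa I_d,I_d)$ are bounded uniformly over bounded $J\subset(0,\infty)$. For $\kappa=1/2$ they are at most
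$$
C_\beta^{\rm pt}=\sup_{n\ge2}\frac{2\sqrt{n(n-1)}}{n-1+\beta}.
$$

The next lemma extracts an exponential profile from a large second derivative.

**Lemma 4.2.** Let $W_n>0$ solve (2.2) with covariance $a_n$ on $(0,\tau_n^*)$. Suppose $a_n\to a_*\succ0$, and let $S_n\to S$ be symmetric matrices. Assume that, at points $(\tau_n,x_n)$,
$$
\tau_n\,S_n:D^2W_n/W_n\to-\infty .
$$
Then, along a subsequence, normalized rescalings of $W_n$ converge locally uniformly on $\mathbb R^{1+d}$ to some $e_\zeta$ with $\zeta\ne0$ and $\zeta^{\mathsf T}S\zeta\le0$. Both the scales and the distances of the centers from $(\tau_n,x_n)$ are $o(\sqrt{\tau_n})$.

*Proof.* After an affine change of variables, assume $a_n=I_d$ and $(\tau_n,x_n)=(1,0)$. With $\theta_n$ from (2.3), let $\pi_n$ be the probability measure proportional to $e^{-|y|^2/2}\theta_n(dy)$. At $(1,0)$ we have $D^2W_n/W_n=\int(y\otimes y-I_d)\,d\pi_n$. Hence $\int y^{\mathsf T}S_ny\,d\pi_n\to-\infty$.

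It follows that, along a subsequence, there are points $y_n$ with
$$
m:=|y_n|\to\infty,\qquad y_n^{\mathsf T}S_ny_n<0,\qquad \pi_n(y_n+[-1,1]^d)\ge m^{-d-3}.
$$
Otherwise, summation over unit lattice cubes would bound the negative part of $\int y^{\mathsf T}S_ny\,d\pi_n$. We may assume $y_n/m\to e$, so that $e^{\mathsf T}Se\le0$.

Put $\kappa=m^{-3/2}$ and rescale at $(1-\kappa,\kappa y_n)$ with scale $r=1/m$. Since $\kappa/r^2\to\infty$, the rescaled time intervals exhaust $\mathbb R$. Let $\pi_n'$ be the probability measure proportional to $\gamma_{(1-\kappa)I_d}(y-\kappa y_n)\theta_n(dy)$, and set
$$
p(y)=\frac{r(y-\kappa y_n)}{1-\kappa},\qquad \varepsilon=\frac{r^2}{1-\kappa}.
$$
We have $p-y_n/m=(y-y_n)/(m(1-\kappa))$ and
$$
\frac{|y-\kappa y_n|^2}{1-\kappa}=|y|^2+\frac\kappa{1-\kappa}|y-y_n|^2-\kappa|y_n|^2 .
$$
These identities and the lower bound on the mass near $y_n$ give
$$
\pi_n'\le Cm^{d+3}\exp\bigl(-\tfrac14\sqrt m\,|p-y_n/m|^2\bigr)\,\pi_n . \tag{4.1}
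$$
By (2.3), the normalized rescaling of $W_n$ at $(s,x)$ equals
$$
(1+\varepsilon s)^{-d/2}\int\exp\Bigl(\frac{s|p|^2/2+p\cdot x-\varepsilon|x|^2/2}{1+\varepsilon s}\Bigr)\,d\pi_n' .
$$
On compact sets of $(s,x)$ the integrand is at most $Ce^{C|p|^2}$. By (4.1), the expression converges locally uniformly to $\exp(s/2+e\cdot x)$. This is $e_\zeta$ with $\zeta=-e/2$. ∎

*Proof of Theorem 2.8.* By Theorem 2.7, we only need to show that $G^{\rm phase}<\infty$ implies $G_\alpha^{\rm init}<\infty$. Choose $\varepsilon\in(0,1]$ such that every phase satisfies $\zeta^{\mathsf T}(a_*-(1+2\varepsilon)A_*)\zeta>0$. For an initial model, put
$$
a'=(1+\varepsilon)A_*,\qquad a''=(1+2\varepsilon)A_* .
$$
All constants below are uniform over initial models.

*A differential inequality.* There is $N>0$ such that
$$
(a_*-c):D^2W\ge-2NW/\tau\qquad\text{for }c\in\{a',a''\}. \tag{4.2}
$$
Otherwise Lemma 4.2 and the closure property would give a phase contradicting the choice of $\varepsilon$. Thus $\tau^NW$ is a positive supersolution of $\partial_\tau-\frac12c:D^2$. The minimum principle gives
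$$
\gamma_{(\tau-\sigma)c}*W(\sigma)\le(\tau/\sigma)^NW(\tau),\qquad0<\sigma<\tau<1. \tag{4.3}
$$

*Removal of the power.* We claim that
$$
\gamma_{(\tau-\sigma)a'}*W(\sigma)\le CW(\tau),\qquad0<\sigma<\tau<1. \tag{4.4}
$$
Define $\eta\in(0,1)$ by $(1-\eta)(1+2\varepsilon)=1+\varepsilon$. For $\sigma\ge\eta\tau$, the claim follows from (4.3).

For $\sigma<\eta\tau$, write $W(\eta\tau)=\gamma_{(\eta\tau-\sigma)a_*}*W(\sigma)$ and apply (4.3) with $c=a''$ between the times $\eta\tau$ and $\tau$. This yields
$$
\gamma_\Sigma*W(\sigma)\le\eta^{-N}W(\tau),\qquad \Sigma=\tau a'+(\eta\tau-\sigma)a_* .
$$
Since $(\tau-\sigma)a'\preceq\Sigma\preceq C(\tau-\sigma)a'$, we have $\gamma_{(\tau-\sigma)a'}\le C\gamma_\Sigma$. This proves (4.4).

*Comparison with point sources.* Fix $\beta\in(-1,\min\{0,\alpha\})$, put $\delta=\alpha-\beta>0$, and define
$$
V(\tau)=\tau^\delta W(\tau)+N\int_0^\tau\sigma^{\delta-1}\,\gamma_{(\tau-\sigma)a'}*W(\sigma)\,d\sigma .
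$$
By (4.4), $\tau^\alpha W\le\tau^\beta V\le C\tau^\alpha W$. By (4.2), $V$ is a positive supersolution of $\partial_\tau-\frac12a':D^2$.

The Riesz decomposition [D, Chapter 1.XVII] writes such a function as a heat potential plus a nonnegative solution. Together with (2.3), it gives a nonnegative measure $\mathfrak m$ on $[0,1)\times\mathbb R^d$ such that
$$
V(\tau,x)=\int_{\sigma<\tau}\gamma_{(\tau-\sigma)a'}(x-y)\,\mathfrak m(d\sigma,dy).
$$

For $\tau>\sigma$ we have $\tau^\beta=(\tau-\sigma)^\beta(1-\sigma/\tau)^{-\beta}$, and the last factor is nondecreasing in $\tau$. A linear change of variables turns $(a',A_*)$ into $(I_d,(1+\varepsilon)^{-1}I_d)$. Lemma 4.1 and the mixture principle therefore bound the gain for the weight $\tau^\beta V$, uniformly over intervals. The same holds for the comparable weight $\tau^\alpha W$. ∎

### 4.2. Matching constants and Brownian marginals

The following corollary extends the matching bounds of [LZ, Theorem 4.9] to VMO coefficients.

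**Corollary 4.3.** Under Assumption 2.1, for every initial law:

1. If $A\preceq(1-\delta)a$ a.e. for some $\delta>0$, then $G_\alpha<\infty$.
2. If $A=a/2$ and $q=a$, then $2\le G_\alpha\le C_\alpha^{\rm pt}$. In particular, $G_\alpha=2$ for $\alpha\ge1/2$.

*Proof.* Part (1) follows from Theorem 2.8. In (2), $G^{\rm flat}=2$ and $G^{\rm phase}\le2$. A linear change of variables, (2.3), Lemma 4.1 and the mixture principle give $G_\alpha^{\rm init}\le C_\alpha^{\rm pt}$. Finally $C_\alpha^{\rm pt}\ge2$, with equality for $\alpha\ge1/2$ because $n(n-1)\le(n-\frac12)^2$. ∎

**Proposition 4.4.** Suppose $a$ is constant, $b=0$, and $A,q$ are uniformly continuous. For every initial law, with $\rho(t)=\gamma_{ta}*\mu_0$ and $\inf\varnothing=\infty$,
$$
G^{\rm phase}=\inf\Bigl\{K>0:\ \inf_\Omega\ \frac{t\,\bigl(K(a-A)-q\bigr):D^2\rho}{\rho}>-\infty\Bigr\}.
$$

*Proof.* Suppose $K$ belongs to this set. Along a sequence realizing a phase, $c_j\rho^j\to e_\zeta$ with all derivatives, since these functions solve the same heat equation. As $r_j^2/t_j\to0$, we obtain $\zeta^{\mathsf T}(K(a-A_*)-q_*)\zeta\ge0$. Hence $G^{\rm phase}\le K$.

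If $K$ does not belong to the set, apply Lemma 4.2 with $W_n=\rho$ and $S_n=(K(a-A)-q)(\tau_n,x_n)$. By uniform continuity, it gives a phase with $\zeta^{\mathsf T}(K(a-A_*)-q_*)\zeta\le0$. Hence $G^{\rm phase}\ge K$. ∎

**Example 4.5.** Let $a,A,q$ be constant, $b=0$ and $\alpha\ge0$. Let $\mu_0$ have density proportional to $e^{-V}$, where $V=\langle x\rangle^p$ and $p>0$.

If $p\le1$, then $\log\rho$ is Lipschitz in $x$, uniformly in $t$. Every realized $W$ is constant. By Lemma 2.5(1) and the mixture principle, $G_\alpha=G^{\rm flat}$ for every $A$, with no relation between $A$ and $a$.

If $p>1$, fix a unit vector $e$ and take $t_j=0$, $x_j=je$ and $r_j=1/|DV(x_j)|$. Then $V(x_j+r_jy)-V(x_j)$ converges to $e\cdot y$, and is at least $e\cdot y$ by convexity. By dominated convergence, $e_\zeta$ with $\zeta=e/2$ is realized on $(0,\infty)$. By the closure property it is realized on $\mathbb R$. Every direction is therefore a phase, and $G_\alpha<\infty$ if and only if $A\prec a$.

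### 4.3. Comparison with the earlier formula

**Proposition 4.6.** Under [LZ, Assumptions 2.1 and 2.4] and for $\alpha\ge0$, each of the three contributions equals the corresponding contribution in [LZ].

*Proof.* The flat terms agree by continuity. After restriction and dilation, the initial tuples of [LZ] are initial models in our sense, by [LZ, Proposition 2.9]. By Lemma 2.6, every point in the support of one of their phase laws gives a phase. So their contributions are at most ours.

For the converse, recall their scale and their Hardy inequality [LZ, Lemma 2.7]:
$$
\frac1{\ell_0(t,x)}=\frac1{\sqrt t}+\inf_{y\in\operatorname{supp}\mu_0}\Bigl(\frac{|x-y|}t+\langle y\rangle\Bigr),\qquad
\int\frac{f^2}{\ell_0^2}\,d\mu_t\le C\int\Bigl(|Df|^2+\frac{f^2}t\Bigr)d\mu_t .
$$
Let $(z_j,r_j)$ realize an initial model or a phase. Apply the inequality to a bump function at $x_j$ of width $r_j$, and integrate over $1/4<s<1/2$. This gives points $z_j'=(t_j',x_j')$, with bounded rescaled coordinates in this time range, such that $\ell_0(z_j')\ge cr_j$.

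For an initial model, a minimizer $y_j$ in the definition of $\ell_0(z_j')$ satisfies $|x_j-y_j|\le Cr_j$ and $r_j\langle y_j\rangle\le C$. By [LZ, Lemma 2.8 and Proposition 2.9], our model is a translate of a multiple of one of theirs.

For a phase, recenter at $z_j'$. The limit is not constant, so [LZ, Proposition 2.10] forces $t_j'/\ell_0(z_j')^2\to\infty$. By [LZ, Proposition 2.11], a subsequence realizes one of their phase tuples at scale $\ell_0(z_j')$. The ratio $r_j/\ell_0(z_j')$ is bounded, and it cannot tend to zero because our limit is not constant. Their phase law is therefore a point mass at a positive multiple of $\zeta$. ∎

## 5. Density estimates

### 5.1. Mass propagation and higher integrability

**Lemma 5.1.** With constants independent of $\mu_0$:

1. For $R\ge1$, $x\in\mathbb R^d$ and $0\le t<s\le T$,
$$
\mu_t\bigl(B(x,R\sqrt{s-t})\bigr)\le C_R\,\mu_s\bigl(B(x,\sqrt{s-t}/R)\bigr).
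$$
2. If $Q_{2r}(z)\subset\Omega$ and $p_0=(d+1)/d$, then $(\rho^{p_0})_{Q_r(z)}^{1/p_0}\le C(\rho)_{Q_{2r}(z)}$.

*Proof.* (1) Rescale to $x=0$, $t=0$, $s=1$; the drift stays bounded. We use a Krylov–Safonov barrier. Let $m$ be affine with $m(0)=2R^2$ and $m(1)=R^{-2}$. Put $h=m(\sigma)-|y|^2$ and $\phi=e^{N\sigma}h_+^3$. Where $h>0$, ellipticity and $|y|^2\ge R^{-2}-h$ give
$$
\begin{aligned}
(\partial_\sigma+\tfrac12a:D^2+b\cdot D)\phi&=e^{N\sigma}h\bigl[Nh^2+3h(m'-\operatorname{tr}a-2b\cdot y)+12y^{\mathsf T}ay\bigr]\\
&\ge e^{N\sigma}h\,[Nh^2-Ch+c].
\end{aligned}
$$
This is nonnegative for large $N$. Itô's formula gives $\mathbb E\phi(0,X_0)\le\mathbb E\phi(1,X_1)$, which implies (1).

(2) Rescale to $r=1$, and let $\varsigma$ be the first time at which $(t,X_t)\in\overline{Q_1}$. Apply Krylov's estimate [K1, Chapter 2] conditionally at $\varsigma$. For $f\ge0$ supported in $Q_1$, it gives
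$$
\int f\rho=\mathbb E\int f(t,X_t)\,dt\le C\|f\|_{L^{d+1}}\,\mathbb P(\varsigma<\infty).
$$
After $\varsigma$, the process remains in $Q_2$ for a fixed time $c>0$ with conditional probability at least $1/2$. Thus $\mathbb P(\varsigma<\infty)\le C\rho(Q_2)$, and duality gives (2). ∎

### 5.2. Convergence of logarithms

A *forward solution* is a nonnegative, locally integrable distributional solution of
$$
\partial_sw=\tfrac12\partial_{ik}(a_{ik}w)-\operatorname{div}(bw)
$$
that satisfies the inequality in Lemma 5.1(2) on its domain. Here $a$ is any field with our ellipticity bounds, and $b$ is bounded. Positive multiples of rescalings of $\rho$ are forward solutions.

**Lemma 5.2.** Let $D$ be open. Let $w_j$ be forward solutions with coefficients $(a_j,b_j)$, defined for large $j$ and bounded in $L^1$ on each compact subset of $D$. Suppose $a_j\to a_*$ in $L^1_{\rm loc}(D)$, with $a_*$ constant, and $\|b_j\|_\infty\to0$.

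1. A subsequence converges in $L^1_{\rm loc}(D)$ to a nonnegative solution $W$ of the heat equation in (2.2).
2. If $w_j\to W>0$ and $a_j-a_*\to0$ in $\mathrm{bmo}_{\rm loc}(D)$, then $\log(w_j/W)\to0$ in $\mathrm{bmo}_{\rm loc}(D)$.

*Proof.* (1) The sequence is bounded in $L^{p_0}_{\rm loc}$. Fix $1<p<p_0$ and $\eta\in C_c^\infty(D)$. Then $\eta(a_j-a_*)w_j$ and $\eta b_jw_j$ tend to zero in $L^p$. Let $v_j$ be the forward heat potential, with covariance $a_*$, of
$$
\tfrac12\partial_{ik}\bigl(\eta(a_j-a_*)_{ik}w_j\bigr)-\operatorname{div}(\eta b_jw_j).
$$
By the Calderón–Zygmund estimate, $v_j\to0$ in $L^p_{\rm loc}$. In the interior of $\{\eta=1\}$, the functions $w_j-v_j$ solve the heat equation and are bounded in $L^1$. They are therefore precompact there. A diagonal argument gives (1).

(2) *Propagation to smaller scales.* Put $E(w,Q)=\inf_{c>0}(|cw-1|)_Q$. We claim that there are $\theta,\varepsilon_0\in(0,1/2)$ such that, for each $\varepsilon\le\varepsilon_0$ and some $\delta=\delta(\varepsilon)>0$, forward solutions satisfy
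$$
E(w,Q_r)<\varepsilon\ \text{ and }\ \operatorname{mo}(a,Q_r)+r\|b\|_\infty\le\delta\quad\Longrightarrow\quad E(w,Q_{\theta r})<\varepsilon . \tag{5.1}
$$
To see this, take $r=1$. If no $\delta$ works, part (1) gives a limit $\widetilde W$ of normalized counterexamples. It solves a constant-coefficient heat equation, and $(|\widetilde W-1|)_{Q_1}\le\varepsilon$. Interior estimates give $|\widetilde W(0)-1|\le C\varepsilon$, and $|\widetilde W-\widetilde W(0)|\le C\theta\varepsilon$ on $Q_\theta$. If $C\varepsilon_0\le1/2$ and $C\theta\le1/4$, then $|\widetilde W/\widetilde W(0)-1|\le\varepsilon/2$ on $Q_\theta$. This contradicts the $L^1$ convergence and proves (5.1).

Fix $D'\Subset D$ and $0<\kappa\le\min\{2^{-d-4},\sqrt{\varepsilon_0}\}$. Choose a small $r_0$ such that, for $z\in D'$, the boxes $Q_{r_0}(z)$ lie in a fixed compact subset of $D$ and $|W/W(z)-1|\le\kappa^2/2$ on them. For large $j$, $L^1$ convergence gives $E(w_j,Q_r(z))<\kappa^2$ for all $z\in D'$ and $\theta r_0\le r\le r_0$. By (5.1), this holds for all $r\le r_0$.

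By Chebyshev's inequality, each box $Q\subset D'$ of radius at most $r_0$ has a constant $c_Q$ and a subset $E_Q$ with
$$
|E_Q|\le\kappa|Q|,\qquad |\log w_j-c_Q|\le2\kappa\ \text{ on }Q\setminus E_Q .
$$

*Mean oscillation.* We use the argument of John and Strömberg [S]. Truncate $\log w_j$ and all $c_Q$ to $[-n,n]$, and call the truncated function $g$. Let $M<\infty$ be the supremum of $(|g-c_Q|)_Q$ over these boxes.

Each box splits into $2^{d+2}$ boxes of half the radius. Let $Q_i$ be the maximal dyadic subboxes of $Q$ in which $E_Q$ has density greater than $2^{-d-3}$. They cover $E_Q$ up to a null set, and $\sum|Q_i|\le|Q|/2$. By maximality, $E_Q$ has density at most $1/2$ in $Q_i$. So $Q_i$ contains a point outside $E_Q\cup E_{Q_i}$, and $|c_{Q_i}-c_Q|\le4\kappa$.

It follows that $M\le2\kappa+\frac12(M+4\kappa)$, that is, $M\le8\kappa$. Letting $n\to\infty$, we find that $g_j=\log(w_j/W)$ satisfies $\operatorname{mo}(g_j,Q)\le C\kappa$ on all these boxes.

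Since $g_j\to0$ in measure, $\limsup_j(|g_j|)_Q\le C\kappa$ on each fixed such box. Tiling compact sets by small boxes and letting $\kappa\to0$ gives $g_j\to0$ in $L^1_{\rm loc}$. This controls boxes of radius larger than $r_0$. Hence $\limsup_j[g_j]_{D'}\le C\kappa$, and (2) follows. ∎

### 5.3. Realization and forward averages

Consider rescalings with $r_j\to0$ that are eventually defined on each compact subset of a slab. By Assumption 2.1 and a chain of overlapping boxes, a subsequence of $(a^j,A^j,q^j)$ converges to constant matrices in $\mathrm{bmo}_{\rm loc}$. The rescaled drifts $r_jb^j$ tend to zero uniformly.

*Proof of Proposition 2.3.* Part (1) is Lemma 5.2(2).

Every box in $\Omega$ has positive mass, by Lemma 5.1(1) with $t=0$ and $R$ large. For (2), normalize by $\int_{Q_1}c_j\rho^j=1$. Lemma 5.1(1) bounds the mass of any fixed ball at times in a compact subset of $(-M,1)$ by the mass of the unit ball at times close to $1$. Hence $c_j\rho^j$ is bounded in $L^1_{\rm loc}((-M,1)\times\mathbb R^d)$. Lemma 5.2(1) gives a limit $W$. It has positive mass on $Q_{1/2}$, so it is positive everywhere by (2.3).

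For (3), write $z=(t,x)$ and $t_k=t-4^{-k}$ for large $k$. Lemma 5.1(1) with $R=2$ gives
$$
\mu_{t_k}(B(x,2^{-k}))\le C_2\,\mu_s(B(x,2^{-k-1})),\qquad t_{k+1}\le s\le t .
$$
By iteration, $\rho(Q_{2^{-k}}(z))\ge c(4C_2)^{-k}$. Therefore $\rho(Q_{2^{-k}}(z))\le8C_2\,\rho(Q_{2^{-k-1}}(z))$ for infinitely many $k$. ∎

*Proof of Lemma 3.4.* Tile $\mathbb R^d$ by half-open cubes $E$ of side $\sqrt\sigma$, and put $E^*=(t+\sigma,t+2\sigma)\times3E$. For $x\in E$, Cauchy–Schwarz gives
$$
\mathcal M_\sigma F(t,x)^2\le C(F^2\rho)_{E^*}(\rho^{-1})_{E^*}.
$$
The sets $E^*$ have bounded overlap. It therefore suffices to prove that $\mu_{t'}(E)(\rho^{-1})_{E^*}\le C\sigma^{d/2}$ when $\mu_{t'}(E)>0$.

Let $\nu$ be the density, after time $t'$, of $X$ conditioned on $\{X_{t'}\in E\}$. Then $\rho\ge\mu_{t'}(E)\nu$. The conditioned process solves the equation in (1.1) after $t'$, so Lemma 5.1 applies to it. We show that $(\nu^{-1})_{E^*}\le C\sigma^{d/2}$ for all small $\sigma$.

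If not, there is a sequence with $\sigma_j\to0$ along which $\sigma_j^{-d/2}(\nu_j^{-1})_{E_j^*}\to\infty$. Rescale $\sigma_j^{d/2}\nu_j$ at time $t_j$ and the center of $E_j$, with scale $\sqrt{\sigma_j}$. This gives forward solutions $w_j$ on $(0,3)\times\mathbb R^d$, with unit mass at a.e. time.

By Lemma 5.1(1), their mass on $(1,2)\times B(0,1)$ is bounded below. By Lemma 5.2 and (2.1), a subsequence has a positive limit $W$, and $1/w_j\to1/W$ in $L^1_{\rm loc}$. The means of $1/w_j$ over $(1,2)\times(-\frac32,\frac32)^d$ are then bounded, a contradiction. ∎

## 6. The hypotheses and open problems

The range of $\alpha$ cannot be enlarged in Theorem 2.8. Take $d=1$, $a=q=2A=1$, $b=0$ and $\mu_0=\delta_0$, so that $G^{\rm phase}\le2$. A test function equal to $x^2-t$ near the origin has $P_Au=0$ there. Letting $T_1\downarrow0$ shows that $G_\alpha=\infty$ for $\alpha\le-1$.

VMO cannot be replaced by measurability in Theorem 2.7, by [LZ, Example 5.3].

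The theorem also fails if the oscillation is controlled only in $x$, as in [K2]. In the example above, take $A=\frac12+\frac1{20}\sin\log t$ instead. No initial model is realized, and the flat and phase terms are at most $20/9$. The gain for $A=1/2$ and $\alpha=0$ is $2\sqrt2$ [LZ, Theorem 4.9]. The triangle inequality then gives
$$
G_0\ge\Bigl(\frac1{2\sqrt2}+\frac1{20}\Bigr)^{-1}>\frac{20}9 .
$$
A formula for that class would have to use models with time-dependent matrices, and we do not prove one.

Drifts of linear growth and rates of convergence as $h\downarrow0$, both raised in [LZ], are not treated here. Our upper bound uses compactness and gives no rate.

## Appendix A. Concentration below the localization scale

*Proof of Lemma 3.2.* Let $\mathcal K\subset U\times\mathbb R^d$ be a compact neighborhood of the supports. Choose $\eta\in C_c^\infty(U\times\mathbb R^d)$ with $0\le\eta\le1$ and $\eta=1$ on $\mathcal K$. On $\mathbb R^{1+d}$, define
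$$
\omega_j=(w_j/w)^{\eta/2},\qquad(A_j,q_j)=\eta(A^j,q^j)+(1-\eta)(A_*,q_*).
$$
By (2.1), $[\log\omega_j]+[A_j]+[q_j]\to0$. The pairs $(A_j,q_j)$ take values a.e. in the compact convex set $\mathcal A$ of pairs that satisfy our ellipticity bounds and $q\preceq G^{\rm flat}A$. In this proof, $\|\cdot\|$ is the unweighted $L^2$ norm on $\{s>s_0\}$.

*Commutators.* Let $\Gamma f(s)=\int_s^\infty e^{(\sigma-s)\Delta}f(\sigma)\,d\sigma$, and let $\mathcal R$ be $\partial_s\Gamma$ or an entry of $D^2\Gamma$. These are parabolic Calderón–Zygmund operators, up to multiples of the identity. They are bounded on $L^2$ with any parabolic $A_2$ weight, uniformly when the $A_2$ constant is bounded [PST, Section 2].

By John–Nirenberg, $z\mapsto e^{zh}\mathcal Re^{-zh}$ is therefore a bounded holomorphic family on $L^2$ for real $h$ and $|z|<c/[h]$. As in [CRW], Cauchy's estimates give, for small $[h]$,
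$$
\|h\mathcal R-\mathcal Rh\|_{L^2\to L^2}+\|e^h\mathcal Re^{-h}-\mathcal R\|_{L^2\to L^2}\le C[h]. \tag{A.1}
$$

*The flat bound.* We show that, uniformly in $v\in C_c^\infty(\mathbb R^{1+d})$,
$$
\|\omega_j\mathcal H_{q_j}v\|\le(G^{\rm flat}+o(1))\,\|\omega_jP_{A_j}v\|. \tag{A.2}
$$
Put $f=\mathbf 1_{s>s_0}(-v_s-\Delta v)$, so that $v=\Gamma f$ on $\{s>s_0\}$. Put $N_j=\|\omega_jv_s\|+\|\omega_jD^2v\|$.

Given $\varepsilon>0$, choose finitely many Lipschitz functions $\phi_k$ on $\mathcal A$ with $\sum\phi_k^2=1$, each supported within distance $\varepsilon$ of a point $(A_{(k)},q_{(k)})\in\mathcal A$. The functions $\phi_{kj}=\phi_k(A_j,q_j)$ satisfy $[\phi_{kj}]\to0$. By (A.1),
$$
\|\phi_{kj}\omega_j\mathcal Rf-\mathcal R(\phi_{kj}\omega_jf)\|\le o(1)N_j .
$$
Lemma 2.5(1) with $\zeta=0$ and density give $\|\mathcal H_{q_{(k)}}\Gamma g\|\le G^{\rm flat}\|P_{A_{(k)}}\Gamma g\|$ for $g\in L^2$. Taking $g=\phi_{kj}\omega_jf$, we obtain
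$$
\|\phi_{kj}\omega_j\mathcal H_{q_{(k)}}v\|\le G^{\rm flat}\|\phi_{kj}\omega_jP_{A_{(k)}}v\|+o(1)N_j .
$$
Take the $\ell^2$ norm in $k$ and replace the frozen matrices by $(A_j,q_j)$. This gives
$$
\|\omega_j\mathcal H_{q_j}v\|\le G^{\rm flat}\|\omega_jP_{A_j}v\|+(C\varepsilon+o(1))N_j,
$$
with $C=C(d,\Lambda)$. Since $N_j\le C(\|\omega_j\mathcal H_{q_j}v\|+\|\omega_jP_{A_j}v\|)$ and $\varepsilon$ is arbitrary, absorption proves (A.2).

Apply (A.2) to $\sqrt w\,v$, where $v$ is smooth and supported in $\mathcal K$. Derivatives of $\sqrt w$ produce only lower-order terms. Because $K>G^{\rm flat}$, we obtain, for large $j$,
$$
\mathcal Q_j(v)\ge c\bigl(\|v_s\|_j^2+\|D^2v\|_j^2\bigr)-C\bigl(\|v\|_j^2+\|Dv\|_j^2\bigr). \tag{A.3}
$$

*Passage to the limit.* By (A.3), $\sqrt{w_j}(\partial_sv_j,D^2v_j)$ is bounded in $L^2(\{s>s_0\})$. By (2.1), $\omega_j^{\pm1}\to1$ in $L^n(\mathcal K)$ for every $n<\infty$. Thus $v_j$ is bounded in $W_p^{1,2}(\{s>s_0\})$ for every $1<p<2$.

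For $p$ close to $2$, the compact parabolic Sobolev embedding gives a subsequence with $(v_j,Dv_j)\to(v,Dv)$ in $L^m$ for some $m>2$. This yields the asserted strong convergence. Moreover, $\sqrt{w_j}(\partial_sv_j,D^2v_j)$ converges to $\sqrt w(v_s,D^2v)$ in distributions, hence weakly in $L^2$.

Let $\phi$ be smooth and supported in $\mathcal K$. In terms of the associated bilinear forms,
$$
\mathcal Q_j(v_j)=\mathcal Q_j(v_j-\phi)+2\mathcal Q_j(v_j,\phi)-\mathcal Q_j(\phi).
$$
Apply (A.3) to the first term and weak convergence to the second. This gives
$$
\liminf_j\mathcal Q_j(v_j)\ge-C\bigl(\|v-\phi\|_*^2+\|D(v-\phi)\|_*^2\bigr)+2\mathcal Q_*(v,\phi)-\mathcal Q_*(\phi).
$$
Letting $\phi\to v$ in $W_2^{1,2}(\{s>s_0\})$ finishes the proof. ∎

## Appendix B. Model computations

### B.1. The Hardy inequality

*Proof of Lemma 2.4.* Rescale to $U=(0,1)$, so that $s_0\ge\vartheta$. Fix $y$ and put
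$$
F(s)=s^{d/2}W(s,y),\qquad H(s)=\int_s^1\frac{d\sigma}{F(\sigma)} .
$$
Since $(1/H)'=1/(FH^2)$ and $v$ vanishes near $s=1$, integration by parts gives $\int_{s_0}^1v^2/(FH^2)\le2\int_{s_0}^1|vv_s|/H$. By Cauchy–Schwarz,
$$
\int_{s_0}^1\frac{v^2}{(FH)^2}\,F\,ds\le4\int_{s_0}^1v_s^2F\,ds . \tag{B.1}
$$

We claim that $FH\le C\ell_W^2$ for $s\ge\vartheta$. By (2.3), $F$ is nondecreasing and $\log F$ is a convex function of $-1/s$. Let $h$ be the supremum of the $h'\in(0,1-s)$ with $F(s+h')\le2F(s)$.

If $h=1-s$, then $F(s)H(s)\le h$. Otherwise $F(s+h)=2F(s)$, and convexity gives, for $h\le\sigma<1-s$,
$$
\log_2\frac{F(s+\sigma)}{F(s)}\ge\frac{\sigma(s+h)}{h(s+\sigma)}\ge\frac{\vartheta\sigma}h .
$$
In both cases $F(s)H(s)\le Ch$.

Put $h_1=\vartheta h/2\le s/2$. Then $W(s+h_1,y)\le2W(s,y)$. By the parabolic Harnack inequality, $W\le CW(s,y)$ on $Q_{\sqrt{h_1}/2}(s,y)$. Interior derivative estimates then give $|W/W(s,y)-1|\le1/3$ on $Q_{c\sqrt{h_1}}(s,y)$. Thus $\ell_W(s,y)^2\ge ch$, which proves the claim.

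Since $F\asymp W$ for $s\ge\vartheta$, integrating (B.1) in $y$ bounds the term with $\ell_W^{-4}v^2$.

For the gradient term, fix $s$. By Besicovitch's theorem, cover the support of $v(s)$, with bounded overlap, by cubes $y+(-r,r)^d$ with $r=\ell_W(s,y)/2$. On each cube, $\ell_W\asymp r$ and $W$ varies by at most a factor $2$. Summing the interpolation inequality $r^{-2}\int|Dv|^2\le C\int(r^{-4}v^2+|D^2v|^2)$ over these cubes completes the proof. ∎

### B.2. Exponential weights

*Proof of Lemma 2.5.* Let $\hat v$ be the spatial Fourier transform of $e_\zeta^{1/2}u$. The weighted norms of $\mathcal H_{q_*}u$ and $P_{A_*}u$ are the $L^2$ norms of $N_\xi\hat v$ and $(-\partial_s+D_\xi-2i\xi^{\mathsf T}A_*\zeta)\hat v$, where
$$
N_\xi=\xi^{\mathsf T}q_*\xi+\zeta^{\mathsf T}q_*\zeta,\qquad D_\xi=\xi^{\mathsf T}A_*\xi+\zeta^{\mathsf T}(a_*-A_*)\zeta .
$$
Pair the second expression with $\hat v$ on $J$ and take the real part. Since the terminal value is zero, its $L^2(J)$ norm is at least $D_\xi\|\hat v\|_{L^2(J)}$. The hypothesis of (1) gives $N_\xi\le KD_\xi$, which proves (1).

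By Plancherel's theorem in all variables and density, the supremum of the norm quotient over $C_c^\infty(\mathbb R^{1+d})$ is $\operatorname{ess\,sup}N_\xi/|D_\xi|$. This is at least $N_0/D_0$ if $D_0>0$. If $D_0\le0$ and $\zeta\ne0$, then $D_\xi$ has a zero and the supremum is infinite. This proves (2). ∎

### B.3. Point sources

*Proof of Lemma 4.1.* Let $v$ be a test function on $J$, and put $f=-v_\tau-\kappa\Delta v$. Define the symmetric tensors $c_n(\tau)=\int D^nv\,\gamma_{\tau I_d}$ and $f_n(\tau)=\int D^nf\,\gamma_{\tau I_d}$, and set
$$
x_n^2=\int_J\frac{\tau^{n-2+\beta}|c_n|^2}{(n-2)!}\,d\tau,\qquad y_n^2=\int_J\frac{\tau^{n+\beta}|f_n|^2}{n!}\,d\tau .
$$
By the Hermite expansion, the weighted norms satisfy $\|D^2v\|^2=\sum_{n\ge2}x_n^2$ and $\|f\|^2=\sum_{n\ge0}y_n^2$. Differentiation gives
$$
c_n'=-f_n+(\tfrac12-\kappa)\operatorname{tr}c_{n+2}.
$$
In multi-index notation, Cauchy–Schwarz with weights $m_i+1$ yields
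$$
|\operatorname{tr}c_{n+2}|^2=\sum_{|m|=n}\frac{n!}{m!}\Bigl(\sum_ic_{m+2e_i}\Bigr)^2\le(n+d)\sum_{|m|=n}\sum_i\frac{n!\,c_{m+2e_i}^2}{m!\,(m_i+1)}\le\frac{n+d}{n+1}|c_{n+2}|^2 .
$$
For $n\ge2$ we have $n-2+\beta>-1$, and $c_n$ vanishes at the terminal time. Hardy's inequality therefore gives
$$
x_n\le k_ny_n+\theta_nx_{n+2},\qquad k_n=\frac{2\sqrt{n(n-1)}}{n-1+\beta},\qquad\theta_n=k_n\bigl|\tfrac12-\kappa\bigr|\sqrt{\frac{n+d}{n+1}} .
$$
If $\kappa=1/2$, this is the stated bound. In general, $k_n$ is bounded and $\theta_n\to|1-2\kappa|<1$. Since $(x_n)\in\ell^2$, the last term can be absorbed in $\ell^2$ for $n\ge n_0(d,\beta,\kappa)$. The finitely many remaining $x_n$ are bounded by downward induction. ∎
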